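\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\orb{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cC{\mathcal C}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\DeclareMathOperator{\id}{Id}

\title[Self orbit equivalences in codimension one]{Self orbit equivalences of codimension one Anosov flows in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the self orbit equivalences homotopic to the identity of transitive codimension one Anosov flows in every dimension, extending a $3$-dimensional theorem of Barthelm\'e and Gogolev. In dimension at least $4$ they form a finite cyclic group modulo those which preserve every orbit, and all finite cyclic groups occur. If this group is nontrivial, the flow is determined by a sphere-filling curve in the boundary of a hyperbolic group, as in the examples of Fenley, Mann and Potrie. We give an application to bundles with fiberwise Anosov flows.
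\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine the homotopically trivial self orbit equivalences of codimension one Anosov flows. This class contains all Anosov flows in dimensions $3$ and $4$.

Throughout, $M$ is a closed connected manifold, and a \emph{self orbit equivalence} is a homeomorphism of $M$ taking oriented orbits to oriented orbits. An Anosov flow has \emph{codimension one} if, possibly after reversing time, its strong unstable bundle is a line bundle. In dimension at least $4$ such a flow is always transitive \cite{Ver74}. It is \emph{$\R$-covered} if the space of weak stable leaves in the universal cover $\wt M$ is a line. We call it \emph{skew} if, in addition, there are two weak stable leaves in $\wt M$ such that no weak unstable leaf meets both. In dimension $3$ the skew flows are the $\R$-covered flows which are not orbit equivalent to suspensions \cite{Bar95,Fen94}.

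\begin{theorem}\label{thm_main}
Let $g^t\colon M\to M$ be a transitive codimension one Anosov flow, with $n=\dim M\ge3$.
\begin{enumerate}
\item\label{it_trivial} If $g^t$ is not skew, or if its weak stable foliation is not transversely orientable, then every self orbit equivalence homotopic to the identity preserves every orbit.
\item\label{it_cyclic} Otherwise there is a self orbit equivalence $\eta$, homotopic to the identity, with the following property. For each self orbit equivalence $h$ homotopic to the identity, $h\circ\eta^k$ preserves every orbit for some $k\in\Z$. Furthermore:
\begin{enumerate}
\item\label{it_infinite} if $\pi_1(M)$ has trivial center, then $k$ is determined by $h$;
\item\label{it_finite} if $\pi_1(M)$ has nontrivial center, then $\eta$ can be chosen of finite order $q\ge1$, with $k$ determined by $h$ modulo $q$.
\end{enumerate}
\item\label{it_rigid} If $n\ge4$, then case (\ref{it_infinite}) does not occur.
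\item\label{it_examples} For $n=4$, case (\ref{it_finite}) occurs with every $q\ge1$.
\end{enumerate}
\end{theorem}

For $n=3$, items (\ref{it_trivial}) and (\ref{it_cyclic}) are due to Barthelm\'e and Gogolev \cite{BG19}, who also identify the finite order case with the finite covers of geodesic flows. Their proof uses chains of lozenges, and hence the planarity of the orbit space. The later work on self orbit equivalences that we know of, such as \cite{BM24,BFP23,BP26}, is also $3$-dimensional.

In higher dimensions, Verjovsky's conjecture predicted that all codimension one flows are suspensions, up to orbit equivalence. Fenley, Mann and Potrie \cite{FMP26} recently disproved it, using Cannon--Thurston maps to build Anosov flows on circle bundles over hyperbolic $3$-manifolds. We obtain item (\ref{it_rigid}) from the following converse to their construction. Write $G=\pi_1(M)$, let $Z(G)$ be its center, and let $\orb$ and $\cL$ be the spaces of orbits and of weak stable leaves in $\wt M$.

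\begin{theorem}\label{thm_structure}
Let $g^t\colon M\to M$ be a codimension one Anosov flow, with $n=\dim M\ge4$. Then $g^t$ is skew with transversely orientable weak stable foliation if and only if $Z(G)\neq1$. In that case we have:
\begin{enumerate}
\item\label{st_group} $Z(G)\cong\Z$, and $\Gamma=G/Z(G)$ is a Gromov hyperbolic group with $\partial\Gamma\cong S^{n-2}$.
\item\label{st_curve} There is a continuous equivariant surjection $c\colon\cL\to\partial\Gamma$, finite-to-one on the circle $\cL/Z(G)$, such that $\orb$ is equivariantly homeomorphic to $\{(x,z)\in\cL\times\partial\Gamma: z\ne c(x)\}$.
\item\label{st_all} The group of \emph{all} self orbit equivalences of $g^t$, modulo those which preserve every orbit, is finite.
\item\label{st_model} Suppose that $\Gamma$ acts properly and cocompactly by isometries on a complete simply connected negatively curved manifold $Y$. Then $g^t$ is orbit equivalent to the flow on $(Y\times\cL)/G$ which moves the points of $Y\times\{x\}$ along geodesics towards $c(x)$.
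\end{enumerate}
\end{theorem}

The flow in (\ref{st_model}) is the one constructed in \cite{FMP26}, except that $Y/\Gamma$ may be an orbifold. The contrast with dimension $3$ has a simple source. In every dimension we construct a finite-to-one curve which fills an ideal sphere $S^{n-2}$. When $n\ge4$ no finite set separates this sphere, and this forces the symmetries of the curve to act as a convergence group.

\begin{rem}\label{rem_cannon}
For $n=4$, Cannon's conjecture asserts that the hypothesis of (\ref{st_model}) holds with $Y=\mathbb H^3$. A proof of the conjecture has been announced in the preprint \cite{OAI26}; see also \cite{CL26} for a special case. None of our proofs depends on it.
\end{rem}

We turn to the application which motivated \cite{BG19}. A smooth bundle $E\to X$ with fiber $M$ is \emph{Anosov} if it carries a continuous fiberwise flow which is smooth and Anosov on each fiber and varies continuously in the $C^1$ topology. It is \emph{topologically} (respectively \emph{homotopically}) \emph{trivial} if some continuous map $E\to M$ is a homeomorphism (respectively a homotopy equivalence) on each fiber. Farrell and Gogolev \cite[Theorem 4.2]{FG16} proved that homotopically trivial Anosov bundles are topologically trivial, provided that the flows are transitive and have no freely homotopic periodic orbits. The last hypothesis was removed for $3$-dimensional fibers in \cite{BG19}. Without that hypothesis, we obtain the following in higher dimensions.

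\begin{corollary}\label{cor_bundles}
Let $X$ be a connected closed manifold or a connected finite simplicial complex. Let $E\to X$ be a homotopically trivial Anosov bundle with codimension one flows and with fiber $M$ of dimension at least $4$.
\begin{enumerate}
\item If $\pi_1(M)$ has trivial center, then the bundle is topologically trivial.
\item Otherwise it is a pullback of the mapping torus of $\eta$, and it becomes topologically trivial over a $q$-fold cyclic cover of $X$. It is itself topologically trivial if the hypothesis of Theorem~\ref{thm_structure}(\ref{st_model}) holds.
\end{enumerate}
In particular, granted Cannon's conjecture, every homotopically trivial Anosov bundle over $X$ with $4$-dimensional fiber is topologically trivial.
\end{corollary}

\begin{rem}
We do not know whether the group in Theorem~\ref{thm_main} is cyclic for flows of higher codimension, since our proof needs leaves which separate $\wt M$. We also leave open whether skew flows exist for $n\ge5$, and whether for $n\ge4$ an $\R$-covered flow must be skew or orbit equivalent to a suspension. An $\R$-covered flow of a third kind would fall under item (\ref{it_trivial}) of Theorem~\ref{thm_main}.
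\end{rem}

\section{Proof of items (\ref{it_trivial}) and (\ref{it_cyclic}) of Theorem \ref{thm_main}}\label{sec_cyclic}

By structural stability we may take the flow to be smooth. We also write $g^t$ for its lift to $\wt M$. Stable and unstable leaves are weak leaves in $\wt M$, unless we say otherwise, and $\ell\colon\wt M\to\cL$ is the projection. We use the following classical facts; see \cite{Ver74,Bar95,Mat95}, and \cite{Pla72} for \ref{F_min}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F_leaf} Each stable leaf is a properly embedded copy of $\R^{n-1}$ which meets each transversal at most once. Its complement has two components, called its \emph{half-spaces}. The space $\cL$ is a simply connected $1$-manifold, possibly non-Hausdorff.
\item\label{F_orb} $\orb$ is homeomorphic to $\R^{n-1}$, and $\wt M\to\orb$ is a principal $\R$-bundle. In particular $M$ is aspherical and $G$ is torsion-free.
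\item\label{F_per} The stabilizer in $G$ of an orbit is trivial or infinite cyclic; in the second case we call the orbit \emph{periodic}. A stable leaf contains at most one periodic orbit, and an element $\gamma\ne1$ which preserves a stable leaf preserves an orbit in it.
\item\label{F_min} Periodic orbits are dense, and every weak stable or unstable leaf is dense in $M$. The same holds in connected finite covers of $M$.
\item\label{F_pres} Self orbit equivalences preserve both weak foliations.
\end{enumerate}
Suppose that $\gamma\neq1$ fixes $x\in\cL$. Then $\gamma p=g^Tp$ for some $p$ in that leaf and some $T\ne0$. If $T>0$, then $\gamma^{-1}g^T$ expands the strong unstable leaf of $p$, so $x$ is an attracting fixed point of $\gamma$. If $T<0$ it is repelling. In particular the fixed points of $\gamma$ in $\cL$ are isolated, and $G$ acts faithfully on $\cL$.

Let $\cN$ be the group of homeomorphisms of $\orb$ induced by lifts of self orbit equivalences. It contains $G$ as a normal subgroup. It acts faithfully on $\cL$, because an element which fixes every stable leaf fixes every periodic orbit. We will therefore also regard $\cN$ as a group of homeomorphisms of $\cL$.

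A lift of a self orbit equivalence is \emph{good} if it commutes with $G$. A good lift moves points a bounded distance. Since $M$ is aspherical, a self orbit equivalence has a good lift if and only if it is homotopic to the identity. Let $\cC<\cN$ be the subgroup induced by good lifts, and note that $Z(G)<\cC$. Our task is to compute $\cC$.

\subsection*{Reduction to $\R$-covered flows}

\begin{lemma}\label{lem_deep}
Every half-space contains a $G$-translate of every compact subset of $\wt M$.
\end{lemma}

\begin{proof}
Orient the stable foliation of $\wt M$ transversely, and let $\lambda^+$ be the positive half-space of a leaf $\lambda$. Write $\lambda<\mu$ if $\mu\cup\mu^+\subset\lambda^+$. This is a strict partial order, and leaves increase along positive transversals.

We may assume that the compact set $B$ is a connected finite union of closed foliation boxes. Let $\lambda_i$ be the lowest leaf meeting the $i$-th box, numbered so that $\lambda_1$ is minimal among the $\lambda_i$. A leaf $\mu<\lambda_1$ misses $B$, and so $B\subset\mu^+$. These leaves $\mu$ include a nonempty open subset of $\cL$. By \ref{F_min}, any leaf can be moved into this subset by an element of $G$ which preserves the transverse orientation. This treats positive half-spaces, and negative ones are symmetric.
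\end{proof}

The next lemma is a version of a dichotomy proved for foliations of $3$-manifolds by Barthelm\'e, Fenley, Frankel and Potrie \cite{BFFP}.

\begin{lemma}\label{lem_Rcovered}
If $\cC\neq1$, then $g^t$ is $\R$-covered.
\end{lemma}

\begin{proof}
Take a good lift $H$ and a stable leaf $\lambda$ with $\lambda'=H(\lambda)\ne\lambda$. Let $U$ be the half-space of $\lambda$ which contains $\lambda'$, and let $V\subset U$ be the half-space of $\lambda'$ which does not contain $\lambda$. Since $H$ moves points a bounded distance, the symmetric difference of $U$ and $H(U)$ lies in a bounded neighborhood of $\lambda$. By Lemma~\ref{lem_deep} it contains no half-space disjoint from $\lambda$. It follows first that $H(U)=V$, and then that $\Delta=U\setminus\overline V$ contains no half-space.

The set $\Delta$ is a nonempty open union of leaves, with boundary in $\lambda\cup\lambda'$. Hence
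\begin{equation}\label{eq_sep}
\text{each half-space of a leaf $\mu\subset\Delta$ contains $\lambda$ or $\lambda'$,}
\end{equation}
since otherwise the closure of that half-space would lie in $\Delta$.

Suppose that two distinct leaves $\mu,\nu$ are not separated in $\cL$. By \ref{F_min} we may assume that $\mu\subset\Delta$. Take a transversal through $\mu$ which lies in $\Delta$ and misses $\nu$, and a transversal through $\nu$ which misses $\mu$. Some leaf $\kappa\subset\Delta$ meets both. None of $\mu,\nu,\kappa$ separates the other two in $\wt M$. For $\mu$ and $\nu$ this is shown by the transversals, and for $\kappa$ it holds because $\mu$ and $\nu$ have no disjoint neighborhoods in $\cL$. So these leaves bound half-spaces $V_\mu,V_\nu,V_\kappa$ with disjoint closures.

By \eqref{eq_sep}, one of $\lambda,\lambda'$ lies in $V_\mu$ and the other in $V_\kappa$, so $\nu\notin\{\lambda,\lambda'\}$. As $\nu$ is not separated from $\mu$, it lies in $\overline\Delta$, and therefore in $\Delta$. Now $V_\nu$ contradicts \eqref{eq_sep}. Thus $\cL$ is Hausdorff, and $\cL\cong\R$.
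\end{proof}

Assume from now on that $\cL\cong\R$. Let $\cT$ be the group of all homeomorphisms of $\cL$ which commute with $G$, so that $\cC<\cT$.

\begin{lemma}\label{lem_T}
The group $\cT$ acts freely and is trivial or infinite cyclic. It is trivial if the stable foliation of $M$ is not transversely orientable. It is nontrivial if that foliation is transversely orientable and the flow is skew.
\end{lemma}

\begin{proof}
The fixed set of an element of $\cT$ is closed and $G$-invariant, so it is empty or all of $\cL$. Thus $\cT$ acts freely, and in particular preserves the order. It preserves the nonempty closed discrete fixed set of some $\gamma\ne1$, so it is trivial or infinite cyclic. An element of $G$ which reverses the orientation has a unique fixed point, and its existence forces $\cT=1$.

For the last claim we follow Barbot and Fenley \cite{Bar95,Fen94}. Put
\[
f(x)=\sup\{y\in\cL:\text{ some unstable leaf meets both $x$ and $y$}\}\in(x,+\infty].
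\]
The map $f$ is nondecreasing and commutes with $G$. Since the flow is skew, $f$ is finite on a half-line, and hence everywhere by \ref{F_min}. The set where $f$ is locally constant is open and invariant. It is not all of $\cL$ because $f(x)>x$, so it is empty. The image of $f$ is invariant, hence dense. So $f$ is a homeomorphism, and it is a nontrivial element of $\cT$.
\end{proof}

\subsection*{The ideal sphere}

In this subsection we assume that $\cT\neq1$. We identify $\cL$ with $\R$ so that $\cT$ is generated by $\tau(x)=x+1$, and we write $W_x=\ell^{-1}(x)$.

Choose continuous norms on the strong bundles $E^s$ and $E^u$, and $\alpha>0$, such that $\|Dg^tv\|\le e^{-\alpha t}\|v\|$ for $v\in E^s$ and $t\ge0$. If $\xi$ is the generator of the flow, give the vector $t\xi+v^s+v^u$ the length $|t|+\|v^s\|+\|v^u\|$. This Finsler metric defines proper geodesic distances $d$ on $\wt M$ and $d_x$ on $W_x$. We use the basic theory of Gromov hyperbolic spaces, in particular the Morse lemma, as in \cite[Chapter III.H]{BH99}. The first lemma is well known, and we include a proof for completeness.

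\begin{lemma}\label{lem_hyp}
The leaves $W_x$ are Gromov hyperbolic with a uniform constant. The orbits in $W_x$ are geodesics with a common forward endpoint. Taking backward endpoints gives a homeomorphism from the space of these orbits onto the rest of $\partial W_x$. In particular $\partial W_x\cong S^{n-2}$.
\end{lemma}

\begin{proof}
There are no closed orbits in $\wt M$, so each orbit in $W_x$ meets each strong stable leaf in $W_x$ exactly once. Thus the strong stable leaves, which are copies of $\R^{n-2}$, are the level sets of a function $b$ with $b(g^tp)=b(p)+t$. The length of a path in $W_x$ is the total variation of $b$ plus the length of its $E^s$-component. So orbits are geodesics, and they are all forward asymptotic.

Let $\rho_s(p,p')$ be the distance, within the level set $\{b=s\}$, between the orbits of $p$ and $p'$. Then $\rho_{s+t}\le e^{-\alpha t}\rho_s$ for $t\geq0$. Set
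\[
m(p,p')=\inf\{s\ge\max(b(p),b(p')):\rho_s(p,p')\le1\}.
\]
We claim that, with errors depending only on $\alpha$,
\begin{align}
m(p,p'')&\le\max\big(m(p,p'),m(p',p'')\big)+O(1),\label{eq_ultra}\\
d_x(p,p')&=2m(p,p')-b(p)-b(p')+O(1).\label{eq_dist}
\end{align}
The first follows from the triangle inequality for $\rho_s$. For the upper bound in the second, flow both points to level $m=m(p,p')$ and join them there. For the lower bound, consider a path from $p$ to $p'$ on which $b$ has maximum $s$. The variation of $b$ is at least $2s-b(p)-b(p')$, which suffices if $s\ge m$. If $s<m$, flowing the path to level $s$ shows that its $E^s$-component has length at least $\rho_s(p,p')\ge e^{\alpha(m-s)}\ge 2(m-s)-O(1)$.

Given four points, put $m_{ij}=m(p_i,p_j)$. If $m_{13}$ is the least of $m_{13},m_{14},m_{23},m_{24}$, then \eqref{eq_ultra} gives $m_{12}+m_{34}\le m_{23}+m_{14}+O(1)$. By symmetry, in all cases
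\[
m_{12}+m_{34}\le\max(m_{13}+m_{24},\,m_{14}+m_{23})+O(1).
\]
By \eqref{eq_dist}, this is Gromov's four point inequality for $d_x$.

For two distinct orbits $\rho_s\to\infty$ as $s\to-\infty$, so their backward rays diverge by \eqref{eq_dist}. Thus the backward endpoint map is injective, and it is continuous. Now let $p_k\in W_x\cup\partial W_x$ converge to a boundary point $z$ other than the common forward endpoint. If $p_k$ lies on an orbit $o_k$ or is its backward endpoint, then by hyperbolicity the $o_k$ meet a fixed compact set. So they subconverge to an orbit with backward endpoint $z$. Hence the map is onto and proper, and it is a homeomorphism.
\end{proof}

\begin{lemma}\label{lem_compare}
For each $R$ there is a constant $D$ such that, if $|x-y|\le R$, then $W_x$ and $W_y$ are at Hausdorff distance at most $D$. Any map $W_x\to W_y$ which moves points at most $D$ is then a quasi-isometry, with constants depending only on $D$.
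\end{lemma}

\begin{proof}
The functions $p\mapsto d(p,W_{\ell(p)\pm1})$ are upper semicontinuous and $G$-invariant, hence bounded. A path from $W_x$ to $W_{x\pm1}$ crosses all intermediate leaves. This gives the first claim.

For the second, it suffices to show that a bound on $d(p,p')$, for $p,p'\in W_x$, implies a bound on $d_x(p,p')$ independent of $x$. If not, after applying elements of $G$, we find $p_k\to p$ and $p_k'\to p'$ such that $\ell(p_k)=\ell(p'_k)$ and the leafwise distances tend to infinity. As $\cL$ is Hausdorff, $p$ and $p'$ are joined by a path in a leaf. This path lifts to the nearby leaves. By \ref{F_leaf}, the lift which starts in the plaque of $p_k$ ends in the plaque of $p_k'$. So the leafwise distances are bounded, a contradiction.
\end{proof}

These quasi-isometries identify all the boundaries $\partial W_x$ with a single sphere $S\cong S^{n-2}$. Two leafwise quasigeodesic rays define the same point of $S$ exactly when they are at finite Hausdorff distance in $\wt M$. This is the analogue of Thurston's universal circle for a slithering \cite{Thu97}. A lift of a self orbit equivalence is a quasi-isometry of $\wt M$ which permutes the leaves. By the proof of Lemma~\ref{lem_compare} it restricts to quasi-isometries between leaves. So $\cN$ acts on $S$ by homeomorphisms.

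Let $c(x)\in S$ be the forward endpoint of the orbits in $W_x$, and let $e(o)\in S$ be the backward endpoint of an orbit $o$. Both maps are $\cN$-equivariant, and $e$ is constant on unstable leaves.

\begin{proposition}\label{prop_curve}
The map $c\colon\R\to S$ is continuous, $1$-periodic and onto, and it is finite-to-one on $\R/\Z$. The map $(\ell,e)$ is an equivariant homeomorphism from $\orb$ onto
\[
\Omega=\{(x,z)\in\R\times S: z\ne c(x)\}.
\]
Moreover the flow is skew.
\end{proposition}

\begin{proof}
\emph{Continuity.} Let $p_k\to p\in W_x$. By Lemma~\ref{lem_compare}, the orbits of the $p_k$ project to uniform quasigeodesics in $W_x$. These stay within a fixed distance of the orbit of $p$ during time intervals $[-T_k,T_k]$ with $T_k\to\infty$. By the Morse lemma their endpoints converge to those of the orbit of $p$. So $c$ and $e$ are continuous. By Lemma~\ref{lem_hyp}, $(\ell,e)$ is a bijection onto $\Omega$, and it is a homeomorphism by invariance of domain.

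\emph{Periodicity.} Let $x$ be an attracting fixed point of some $\gamma\in G$. Such points are dense by \ref{F_min}. The isometry $\gamma$ of $W_x$ translates an orbit forward, so it acts on $S$ with north-south dynamics and its attracting point is $c(x)$. Since $\gamma$ commutes with $\tau$, the point $x+1$ is also attracting for $\gamma$. Hence $c(x+1)=c(x)$, and by continuity this holds for all $x$. Moreover $\gamma$ has a repelling fixed point $y\in(x,x+1)$, and $c(y)$ is the repelling point of $\gamma$ in $S$. So $c$ is not constant.

\emph{Surjectivity.} The set $c(\R)$ is compact, invariant and has more than one point. So $e^{-1}(c(\R))$ is a nonempty closed invariant union of unstable leaves. By \ref{F_min} it is all of $\orb$, which gives $c(\R)=S$. An unstable leaf with backward endpoint $z$ misses the leaves $W_x$ with $c(x)=z$. It therefore projects to an interval of length at most $1$, and the flow is skew.

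\emph{Finite fibers.} We adapt the pigeonhole argument of \cite[Corollary 1.5]{FMP26}. Choose $\varepsilon>0$ such that, whenever $d(p,p')<\varepsilon$, the strong unstable segment of radius $1$ at $p$ meets the stable leaf of $p'$. Suppose that $x_1,\dots,x_r\in[0,1)$ are distinct and have the same image under $c$, and pick $p_i\in W_{x_i}$. The forward orbits of the $p_i$ project to uniform quasigeodesic rays in $W_{x_1}$ with a common endpoint. So there is $R$, independent of $r$ and of the points, such that for all large $t$ the ball of radius $R$ about $g^tp_1$ contains a point $g^{t_i}p_i$ for each $i$. Here $t_i\to\infty$ as $t\to\infty$.

The cardinality of an $\varepsilon$-separated subset of a ball of radius $R$ in $\wt M$ is uniformly bounded. If $r$ exceeds this bound, some pair $i\ne j$ satisfies $d(g^{t_i}p_i,g^{t_j}p_j)<\varepsilon$ for arbitrarily large $t$. Flowing back by $t_i$, we see that arbitrarily short strong unstable segments at $p_i$ meet $W_{x_j}$. This is impossible, because $W_{x_j}$ is closed and does not contain $p_i$.
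\end{proof}

To pass from $\orb$ to $\wt M$ we use the averaging argument of Gromov and Ghys; compare \cite{Ghy84,Bar95,FG16}.

\begin{lemma}\label{lem_average}
Let $P\to\orb$ be a principal $\R$-bundle on which $G$ acts properly and cocompactly by bundle automorphisms, covering its action on $\orb$. Let $\phi$ be a homeomorphism of $\orb$ which commutes with $G$. Suppose that some $\gamma\in G$ translates forward both an orbit $o\subset\wt M$ and the fiber of $P$ over $\phi(o)$. Then $\phi$ is covered by a $G$-equivariant homeomorphism $\wt M\to P$ which is increasing on orbits.
\end{lemma}

\begin{proof}
Write the $\R$-action on $P$ additively. Equivariant continuous maps $H_0\colon\wt M\to P$ covering $\phi$ are the sections of an affine line bundle over $M$, so one exists. It is proper, since both actions are proper and cocompact. Define $a(p,t)$ by $H_0(g^tp)=H_0(p)+a(p,t)$. By properness and cocompactness there is $T>0$ such that $a(p,T)\neq0$ for all $p$. This function of $p$ is $G$-invariant, so it is bounded away from zero, and it has constant sign. The equivariant map
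\[
H(p)=H_0(p)+\frac1T\int_0^Ta(p,s)\,ds
\]
has derivative $a(p,T)/T$ along the flow. It is therefore a homeomorphism, and the hypothesis on $\gamma$ shows that the sign is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, items (\ref{it_trivial}) and (\ref{it_cyclic})]
\emph{Case 1: the flow is not skew, or the stable foliation is not transversely orientable.} If $\cC\ne1$, then $\cL\cong\R$ by Lemma~\ref{lem_Rcovered}, and $\cT\ne1$. This contradicts Lemma~\ref{lem_T} or Proposition~\ref{prop_curve}. So $\cC=1$, which proves (\ref{it_trivial}). Note that $Z(G)=1$ in this case.

\smallskip
\emph{Case 2: the flow is skew and the stable foliation is transversely orientable.} By Lemma~\ref{lem_T}, $\cT=\langle\tau\rangle\cong\Z$. By Proposition~\ref{prop_curve}, $(x,z)\mapsto(x+1,z)$ is a homeomorphism of $\orb\cong\Omega$ which commutes with $G$. If $x$ is an attracting fixed point of $\gamma$, then $\gamma$ translates forward the periodic orbits in both $W_x$ and $W_{x+1}$. So Lemma~\ref{lem_average}, with $P=\wt M$, gives a good lift $H$ which induces $\tau$. Thus $\cC=\cT$, and the map $\eta$ induced by $H$ on $M$ has the property stated in (\ref{it_cyclic}).

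We claim that $\eta^k$ preserves every orbit if and only if $\tau^k\in Z(G)$. One direction is clear. For the other, suppose that $\tau^k(o)\in G\cdot o$ for every $o\in\orb$. By Baire's theorem, $\tau^k$ agrees with some $\gamma\in G$ on an open subset of $\orb$, hence on an open interval $I\subset\cL$. If $\delta\in G$ satisfies $\delta I\cap I\neq\emptyset$, then $\gamma\delta$ and $\delta\gamma$ agree on $I\cap\delta^{-1}I$, so they are equal. These elements $\delta$ generate $G$, because the translates of $I$ form an open cover of the connected space $\cL$. So $\gamma$ is central. Since $\cT$ acts freely, $\gamma=\tau^k$. This proves the claim, and with it (\ref{it_infinite}).

Suppose finally that $Z(G)\ne1$. It is then generated by an element $\zeta$ which acts as $\tau^q$ for some $q\ge1$, and $k$ is determined modulo $q$. It remains to arrange that $\eta^q=\id$. Consider the tuples $(p_0,\dots,p_{q-1})$ with $p_i\in\tau^i(o)$ for some $o\in\orb$. Identify two tuples if their entries differ by flow times with sum zero. The quotient $P$ is a principal $\R$-bundle over $\orb$ with an action of $G$. The map
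\[
J\colon\wt M\to P,\qquad J(p)=[p,Hp,\dots,H^{q-1}p],
\]
is equivariant and is an increasing bijection on each fiber, so it is a homeomorphism. The shift
\[
\sigma[p_0,\dots,p_{q-1}]=[p_1,\dots,p_{q-1},\zeta p_0]
\]
commutes with $G$, covers $\tau$, and satisfies $\sigma^q=\zeta$. Replacing $H$ by $J^{-1}\sigma J$ proves (\ref{it_finite}).
\end{proof}

\section{Proof of Theorem \ref{thm_structure} and end of the proof of Theorem \ref{thm_main}}

Suppose that we are in Case 2 above, and keep the notation of Section~\ref{sec_cyclic}. The group $\cN$ normalizes $G$, and hence its centralizer $\cT$. So the subgroup $\cN^+$ of increasing elements, which has index at most $2$, commutes with $\tau$. The group $\cT$ acts trivially on $S$, since $c$ is periodic and onto. Thus $\cN^+/\cT$ acts on both $\R/\Z$ and $S$.

Recall that an action on $S$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence which converges to a constant, locally uniformly on the complement of a point. We need two results about the space $\Theta$ of triples of distinct points of $S$. A convergence action is properly discontinuous on $\Theta$ \cite{Bow99}. If it is also cocompact on $\Theta$, then the group is Gromov hyperbolic and $S$ is equivariantly homeomorphic to its boundary \cite{Bow98}.

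Convergence actions on $2$-spheres have been obtained from circle actions by means of invariant laminations; see \cite{Fen12,ABS}. Our argument uses the finiteness of the fibers of $c$ instead, and it applies to spheres of any dimension at least $2$.

\begin{lemma}\label{lem_discrete}
If $\phi_k\in\cN^+$ converges uniformly to the identity on $\R$, then $\phi_k=\id$ for large $k$.
\end{lemma}

\begin{proof}
Suppose first that $\phi_k\in G$. Since $c$ is equivariant and onto, $\phi_k\to\id$ on $S$, and hence on $\orb\cong\Omega$. The $G$-orbit of a periodic orbit $o$ is discrete in $\orb$, as it consists of the lifts of one closed orbit. So for large $k$ the element $\phi_k$ lies in the cyclic stabilizer of $o$. The nonzero powers of a nontrivial increasing homeomorphism of $\R$ do not accumulate at the identity, so $\phi_k=\id$ for large $k$.

In general, for each $\gamma\in G$ the commutators $[\phi_k,\gamma]$ lie in $G$ and converge uniformly to the identity. They are therefore eventually trivial. As $G$ is finitely generated, $\phi_k\in\cT$ for large $k$, and so $\phi_k$ is eventually the identity.
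\end{proof}

\begin{proposition}\label{prop_convergence}
If $n\ge4$, then the action of $\cN^+/\cT$ on $S$ is a convergence action.
\end{proposition}

\begin{proof}
Represent a sequence of distinct elements by $\phi_k\in\cN^+$ with $\phi_k(0)\in[0,1)$. By Helly's selection theorem we may assume that $\phi_k\to\phi$ and $\phi_k^{-1}\to\psi$ pointwise on $\R$. The limits are nondecreasing and commute with $\tau$. If one of them has a jump, the other is constant on an interval.

If $\phi$ were continuous and injective, it would be a homeomorphism and the convergence would be uniform. Then $\phi_k^{-1}\phi_{k+1}\to\id$, contrary to Lemma~\ref{lem_discrete}. So at least one of $\phi,\psi$ is constant on an interval.

\smallskip
\emph{Claim. If $\phi$ is constant on an interval, then $\phi$ has a jump, and there are a point $z^+\in S$ and a finite set $A\subset S$ such that $\phi_k\to z^+$ locally uniformly on $S\setminus A$.}

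\smallskip
Let $z^+$ be the value of $c\circ\phi$ on the interval. Put
\[
I=\{x\in\R/\Z: c(\phi(x))=z^+\},\qquad I'=(\R/\Z)\setminus I.
\]
Since $c$ is finite-to-one and $\phi$ is monotone, $I$ is a finite union of arcs and points. So $F=c(\partial I)$ is finite.

If $c(x)=c(x')$, then $c(\phi_kx)=c(\phi_kx')$ by equivariance, and in the limit $c(\phi(x))=c(\phi(x'))$. Hence $c(I)$ and $c(I')$ are disjoint. It follows that the compact sets $c(\overline I)$ and $c(\overline{I'})$, which cover $S$, meet only inside $F$. As $\dim S\ge2$, the set $S\setminus F$ is connected, so it misses one of them. The set $c(I)$ is infinite, because $I$ contains an arc. Therefore $c(I')\subset F$, and $I'$ is finite.

Thus $\phi$ takes finitely many values modulo $1$, and it has a finite, nonzero number of jumps in each period. Let $A$ be the image under $c$ of $I'$ and of the jump points. Suppose that $z_k\to z\notin A$, and write $z_k=c(x_k)$ with $x_k\in[0,1]$. Any limit point $x$ of $(x_k)$ lies in $I$ and is a point of continuity of $\phi$. Along the corresponding subsequence, monotonicity gives $\phi_k(x_k)\to\phi(x)$. Hence $\phi_k(z_k)=c(\phi_k(x_k))\to z^+$, which proves the claim.

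\smallskip
The claim holds for $\psi$ as well. Since a jump of one limit makes the other constant on an interval, it applies to both. So we also have a point $z^-$ and a finite set $B$ such that $\phi_k^{-1}\to z^-$ locally uniformly on $S\setminus B$.

Let $K\subset S\setminus\{z^-\}$ be a closed ball. Let $U$ be a union of small disjoint open balls, one about each point of $B\cup\{z^+\}$. For large $k$ the set $\phi_k^{-1}(S\setminus U)$ misses $K$, that is, $\phi_k(K)\subset U$. Now $K$ is connected and contains a point outside $A$, so $\phi_k(K)$ eventually lies in the ball about $z^+$. Thus $\phi_k\to z^+$ locally uniformly on $S\setminus\{z^-\}$.
\end{proof}

\begin{lemma}\label{lem_cocompact}
There are compact sets $K_1\subset\R$ and $K_2\subset\Theta$ such that every $G$-orbit in $\R\times\Theta$ meets $K_1\times K_2$.
\end{lemma}

\begin{proof}
Let $B\subset\wt M$ be a compact set whose translates cover $\wt M$, and put $K_1=\ell(B)$. Given $(x,\theta)$, take an ideal triangle in $W_x$ with vertices $\theta$. By Lemma~\ref{lem_hyp}, some point $p\in W_x$ is within a uniform distance of all three sides. Choose $\gamma\in G$ with $\gamma p\in B$. Then $\gamma x\in K_1$. By Lemma~\ref{lem_compare} and the Morse lemma, $\gamma\theta$ spans an ideal triangle in $W_0$ whose three sides meet a fixed closed ball. The triples with this property form a compact subset $K_2$ of $\Theta$.
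\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_structure} and of Theorem~\ref{thm_main}(\ref{it_rigid})]
We saw that $Z(G)=1$ in Case 1, so suppose that we are in Case 2. Fix $\theta\in\Theta$. By Proposition~\ref{prop_convergence}, the set
\[
Q=\{\phi\in\cN^+:\phi(\theta)\in K_2\}
\]
is a finite union of cosets of $\cT$.

For each integer $j\ge0$, Lemma~\ref{lem_cocompact} gives $\gamma_j\in G\cap Q$ with $\gamma_j(j)\in K_1$. Since $\gamma_j(0)=\gamma_j(j)-j\to-\infty$, infinitely many of the $\gamma_j$ are distinct. Two distinct ones lie in the same coset of $\cT$. Hence $Z(G)=G\cap\cT$ is nontrivial, and so infinite cyclic. This proves the first assertion of Theorem~\ref{thm_structure}, and Theorem~\ref{thm_main}(\ref{it_rigid}).

The group $\Gamma=G/Z(G)$ is a subgroup of $\cN^+/\cT$, and it acts cocompactly on $\Theta$ by Lemma~\ref{lem_cocompact}. By Bowditch's theorem it is hyperbolic with boundary $S$. This gives (\ref{st_group}), and Proposition~\ref{prop_curve} gives (\ref{st_curve}).

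Lemma~\ref{lem_cocompact} also shows that $\cN^+=GQ$. Since $G\cap\cT$ has finite index in $\cT$, the group $\cN/G$ is finite. The group in (\ref{st_all}) is a quotient of $\cN/G$.

For (\ref{st_model}), identify $\partial Y$ equivariantly with $S$. The center acts trivially on $Y$ and by translations on $\R$, so the diagonal action of $G$ on $P=Y\times\R$ is proper and cocompact. The unit speed flow towards $c(x)$ makes $P$ a principal $\R$-bundle over $\Omega\cong\orb$. In both $P$ and $\wt M$, an element $\gamma\ne1$ which fixes $(x,z)$ translates the corresponding orbit forward exactly when $c(x)$ is its attracting point in $S$. Lemma~\ref{lem_average}, with $\phi=\id$, gives the orbit equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(\ref{it_examples})]
Let $V$ be a closed orientable hyperbolic $3$-manifold which fibers over the circle. Its fundamental group acts minimally on the ideal circle of the fiber, preserving the orientation, and there is an equivariant continuous map from this circle onto $\partial\mathbb H^3$ \cite{CT07}. We apply \cite[Theorem 1.2 and Corollary 1.3]{FMP26} to the suspension pseudo-Anosov flow of $V$. It follows that the associated flat circle bundle over $V$ carries a smooth Anosov flow whose weak stable foliation is the horizontal one.

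Fix $q\ge1$. The group $\pi_1(V)$ is surface-by-cyclic, hence good in the sense of Serre; see \cite[\S I.2.6]{Ser97} and \cite{GJZ08}. In particular every class in $H^2(V;\Z/q\Z)$ vanishes in a finite cover. So over some finite cover $V'$ of $V$ the Euler class of the bundle is divisible by $q$, and the bundle has a fiberwise $q$-fold cover $M$ with connected fibers. Lift the flow to $M$.

The leaf space $\cL$ is the universal cover $\R$ of the ideal circle $\R/\Z$. The group $G=\pi_1(M)$ is a central extension of $\pi_1(V')$. It acts by lifts of the circle action, and the kernel of the extension acts by the translations in $q\Z$. Since $\pi_1(V')$ has trivial center, this kernel is $Z(G)$.

The cyclic group $\cT$ contains the integer translations, so it commutes with every lift of every element of $\pi_1(V')$. A nontrivial element of the fiber group has exactly one attracting fixed point on the circle. So it has a lift whose attracting fixed points form a set $x_0+\Z$. The group $\cT$ acts freely on this set, and therefore consists of the integer translations. Thus $\cT/Z(G)\cong\Z/q\Z$.
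\end{proof}

\section{Proof of Corollary \ref{cor_bundles}}

As in \cite{FG16,BG19}, we use structural stability to reduce the structure group. We need it with parameters: the orbit equivalence between an Anosov flow and a $C^1$-nearby flow can be chosen to depend continuously on the latter; see \cite[Appendix A]{LMM86} and \cite[Section 4]{FG16}.

Identify $M$ with the fiber over a base point. Choose a homotopy trivialization $E\to M$ whose restriction to this fiber is homotopic to the identity. Pulling back $\wt M\to M$, we get a $G$-cover $\wt E\to E$ which restricts to a universal cover of each fiber. By structural stability and the connectedness of $X$, there are a finite open cover $\{U_i\}$ of $X$ and $G$-equivariant charts
\[
A_i\colon U_i\times\wt M\to\wt E|_{U_i}
\]
which are orbit equivalences on each fiber. Over a point of $U_i\cap U_j$, the transition map $A_i^{-1}A_j$ is a good lift.

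If $Z(G)=1$, then $\cC=1$ by Theorem~\ref{thm_structure} and Case 1 of Section~\ref{sec_cyclic}. We then put $H=\id$ and $k_{ij}=0$. Otherwise let $H$ be any good lift which induces $\tau$. The transition map then induces $\tau^{k_{ij}}$, where $k_{ij}\colon U_i\cap U_j\to\Z$ is continuous, and the $k_{ij}$ form a cocycle.

In either case, glue the spaces $U_i\times\wt M$ by the maps $H^{k_{ij}}$ to obtain a bundle $\wt E'$, and put $E'=\wt E'/G$. The cocycle is classified by a map $X\to S^1$. The bundle $E'$ is the pullback, under this map, of the mapping torus of the homeomorphism of $M$ induced by $H$.

The charts define maps $A_i\colon\wt E'|_{U_i}\to\wt E|_{U_i}$. Over $U_i\cap U_j$, the maps $A_i$ and $A_j$ send each orbit onto the same orbit, by increasing homeomorphisms. The orbits in $\wt E$ are affine lines, so a partition of unity $\{\chi_i\}$ on $X$ subordinate to the cover defines a continuous equivariant map $A=\sum_i\chi_iA_i$. The weights are constant along orbits, so $A$ is again an increasing homeomorphism on each orbit. It therefore descends to a fiber preserving continuous bijection $E'\to E$, which is a homeomorphism by compactness. This proves (1). Taking for $H$ the good lift of the map $\eta$ of order $q$ proves the first sentence of (2).

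It remains to treat the case where $\Gamma$ acts on a manifold $Y$ as in Theorem~\ref{thm_structure}(\ref{st_model}). Identify $\wt M$ with $Y\times\R$, and take $H(y,x)=(y,x+1)$. Choose a compactly supported continuous function $w\ge0$ on $Y$ with $\sum_{\gamma\in\Gamma}w(\gamma y)=1$ for all $y$, and set
\[
\nu_y(x,x')=\sum_{\gamma\in\Gamma}w(\gamma y)\,(\gamma x'-\gamma x).
\]
The difference $\gamma x'-\gamma x$ does not depend on the representative of $\gamma$ in $G$. The function $\nu$ is continuous, $G$-invariant and strictly increasing in $x'$. It satisfies $\nu_y(x,x')+\nu_y(x',x'')=\nu_y(x,x'')$ and $\nu_y(x,x+1)=1$. Sending $(y,x)$ to the point $(y,x')$ with $\nu_y(x,x')=s$ therefore defines a flow which commutes with $G$ and has time one map $H$. So the homeomorphism of $M$ induced by $H$ is isotopic to the identity. Its mapping torus is a trivial bundle, and hence so is $E$. \qed

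\begin{thebibliography}{LMM86}

\bibitem[ABS]{ABS} J.~Alonso, H.~Baik and E.~Samperton, \emph{On laminar groups, Tits alternatives, and convergence group actions on $S^2$}, arXiv:1411.3532.

\bibitem[Bar95]{Bar95} T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem[BFFP]{BFFP} T.~Barthelm\'e, S.~Fenley, S.~Frankel and R.~Potrie, \emph{Partially hyperbolic diffeomorphisms homotopic to the identity in dimension 3, Part I}, arXiv:1908.06227.

\bibitem[BFP23]{BFP23} T.~Barthelm\'e, S.~Fenley and R.~Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, Comment. Math. Helv. \textbf{98} (2023), 771--875.

\bibitem[BG19]{BG19} T.~Barthelm\'e and A.~Gogolev, \emph{A note on self orbit equivalences of Anosov flows and bundles with fiberwise Anosov flows}, Math. Res. Lett. \textbf{26} (2019), no.~3; arXiv:1702.01178.

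\bibitem[BM24]{BM24} T.~Barthelm\'e and K.~Mann, \emph{Orbit equivalences of $\R$-covered Anosov flows and hyperbolic-like actions on the line}, Geom. Topol. \textbf{28} (2024), 867--899.

\bibitem[BP26]{BP26} T.~Barthelm\'e and N.~Paulet, \emph{Uniqueness of gluings and virtual finiteness of pseudo-Anosov flows on graph manifolds}, arXiv:2608.13526.

\bibitem[Bow98]{Bow98} B.~Bowditch, \emph{A topological characterisation of hyperbolic groups}, J. Amer. Math. Soc. \textbf{11} (1998), 643--667.

\bibitem[Bow99]{Bow99} B.~Bowditch, \emph{Convergence groups and configuration spaces}, Geometric group theory down under, de Gruyter, 1999, 23--54.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CL26]{CL26} D.~Calegari and I.~Loukidou, \emph{CaTherine wheels}, arXiv:2604.24619.

\bibitem[CT07]{CT07} J.~Cannon and W.~Thurston, \emph{Group invariant Peano curves}, Geom. Topol. \textbf{11} (2007), 1315--1355.

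\bibitem[FG16]{FG16} F.~T.~Farrell and A.~Gogolev, \emph{On bundles that admit fiberwise hyperbolic dynamics}, Math. Ann. \textbf{364} (2016), 401--438.

\bibitem[Fen94]{Fen94} S.~Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994), 79--115.

\bibitem[Fen12]{Fen12} S.~Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. \textbf{16} (2012), 1--110.

\bibitem[FMP26]{FMP26} S.~Fenley, K.~Mann and R.~Potrie, \emph{Exotic codimension one Anosov flows}, arXiv:2605.25082.

\bibitem[Ghy84]{Ghy84} \'E.~Ghys, \emph{Flots d'Anosov sur les 3-vari\'et\'es fibr\'ees en cercles}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 67--80.

\bibitem[GJZ08]{GJZ08} F.~Grunewald, A.~Jaikin-Zapirain and P.~Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. \textbf{144} (2008), 53--72.

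\bibitem[LMM86]{LMM86} R.~de la Llave, J.~M.~Marco and R.~Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v{s}ic cohomology equation}, Ann. of Math. \textbf{123} (1986), 537--611.

\bibitem[Mat95]{Mat95} S.~Matsumoto, \emph{Codimension one Anosov flows}, Lecture Notes Series 27, Seoul National University, 1995.

\bibitem[OAI26]{OAI26} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pla72]{Pla72} J.~Plante, \emph{Anosov flows}, Amer. J. Math. \textbf{94} (1972), 729--754.

\bibitem[Ser97]{Ser97} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Thu97]{Thu97} W.~Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[Ver74]{Ver74} A.~Verjovsky, \emph{Codimension one Anosov flows}, Bol. Soc. Mat. Mexicana \textbf{19} (1974), 49--77.

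\end{thebibliography}
\end{document}
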